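# Exact thermal conductance plateau of long elastic wires with rough edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the phonon heat conductance of a long, free-standing wire with weakly rough edges, keeping all four gapless branches and all orders of multiple scattering. Bending waves localize first, and their localized states then scatter sound resonantly. We prove that the transmission of sound converges in distribution to that of a chain with Cauchy disorder, although the roughness has finite variance. The conductance plateau scales with the wire length as $L^{-2/3}$, in place of the $L^{-1/2}$ of the scalar model. For a wire cut from a thin film we obtain its amplitude in closed form. It is about 1.8 times the golden-rule estimate.

---

The heat conductance $\varkappa(T)$ of a short suspended dielectric wire is quantized at low temperature: each of the four gapless phonon branches contributes $\pi k_B^2T/6\hbar$ [1]. In a long wire, edge roughness localizes all but the longest waves. Kambili, Fagas, Fal'ko and Lambert [2] argued, with support from simulations of a scalar wave equation, that $\varkappa(T)$ then develops a plateau. They estimated its height as $\varkappa_{sat}\propto L^{-1/2}$, the law of the disordered harmonic chain [3], or as $L^{-1/(2+\zeta)}$ for a roughness spectrum $\propto q^\zeta$. They expected the plateau to survive when torsion and bending are included.

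Later work showed that bending changes the problem. Santamore and Cross [4] found that rough edges convert sound into bending waves at a rate $\propto\omega^{3/2}$, which exceeds the Rayleigh rate $\propto\omega^2$. Burin [5] obtained the same power for structural defects and predicted a conductivity $\propto L^{1/3}$, that is, $\varkappa\propto L^{-2/3}$. Both works take the transmission to be the exponential of a golden-rule rate. This step is uncontrolled. At the relevant frequencies the bending waves are already localized, so they return coherently all the energy that they receive. Localization lengths of coupled fast and slow channels have been studied [6], but the conductance requires the mean transmission at finite length.

Here we solve this multiple-scattering problem. Consider a wire of width $W$ and thickness $d\ll W$, with bar velocity $c$ and Poisson ratio $\nu$. Let each edge have the roughness spectrum $S(q)$, and put $l=W^4/S(0)$. For $L/l\to\infty$ we show that

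$$\varkappa_{sat}\simeq\frac{k_B}{2\pi}\,\mathcal C\,(\omega_\parallel+\omega_\perp),\tag{1}$$

$$\omega_\parallel=\frac{2}{3^{5/6}}\frac cW\Big(\frac lL\Big)^{2/3},\qquad \omega_\perp=\Big(\frac2{1+\nu}\Big)^{1/3}\frac dW\,\omega_\parallel,\tag{2}$$

$$\mathcal C=\Gamma_E(\tfrac53)\Big(\frac\pi2\Big)^{1/3}\int_0^\infty\frac{x^{1/3}\tanh^{5/3}x}{\cosh x}\,dx\approx1.02,\tag{3}$$

where $\Gamma_E$ is Euler's function. We also obtain the distribution of the transmission, the temperature crossover to the plateau, and the exponent for fractal edges.

As usual in localization theory, the limit of weak roughness at fixed $L/l$ is taken first. The small term $\omega_\perp$ in Eq. (1) assumes some fluctuation of the thickness, however weak relative to that of the edges. For perfectly flat faces, this term has a different numerical coefficient, defined below.

*Transmission coefficient of coupled sound and bending modes.* For $0<x<L$ the wire occupies
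$$-W/2-h_-(x)<y<W/2+h_+(x),\qquad |z|<[d+\delta d(x)]/2,$$
and it continues into smooth leads. The functions $h_+$, $h_-$ and $\delta d$ are independent and have zero mean. Their spectral densities $S$, $S$ and $S_d$ are continuous, with $S>0$.

Long waves obey rod theory. The Lagrangian per unit length is

$$\frac12\int dy\,dz\,\Big\{\rho\big[\dot u_x^2+\dot u_y^2+(\dot u_z+y\dot\Theta)^2\big]-E\Big[(u_x'-yu_y'')^2+z^2u_z''^2+\frac{2z^2\Theta'^2}{1+\nu}\Big]\Big\},\tag{4}$$

where the displacements and the twist angle $\Theta$ depend only on $x$ and time, and $c^2=E/\rho$. The modes split into an in-plane pair $(u_x,u_y)$, labelled $\parallel$, and an out-of-plane pair $(\Theta,u_z)$, labelled $\perp$. Each pair has a sound channel 1 and a bending channel 2, with wave numbers

$$\parallel:\ \ k_1=\frac\omega c,\quad k_2^2=\frac{\sqrt{12}\,\omega}{cW};\qquad\quad \perp:\ \ k_1=\frac{W\omega}{cd}\sqrt{\frac{1+\nu}2},\quad k_2^2=\frac{\sqrt{12}\,\omega}{cd}.$$

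Let $\mathsf M$ and $\mathsf K$ be the mass and stiffness matrices of a pair, and $v_j$ the group velocities. The Born matrix element between flux-normalized waves is
$$\frac{\omega^2\delta\mathsf M_{jn}-\bar e_j\,\delta\mathsf K_{jn}\,e_n}{2\omega(\mathsf M_{jj}v_j\mathsf M_{nn}v_n)^{1/2}},\qquad e_1=\pm ik_1,\quad e_2=-k_2^2 .$$
The channels are coupled by the offset $\eta=(h_+-h_-)/2$ of the centre line. It gives $\delta\mathsf K_{12}=-EWd\,\eta$ in the first pair and $\delta\mathsf M_{12}=\rho Wd\,\eta$ in the second. The probabilities per unit length of forward conversion, $f$, and of backscattering, $b_{jn}$, are therefore

$$\begin{gathered}f=\frac{3k_1k_2}{4W^2}S(k_2-k_1),\qquad b_{12}=\frac{3k_1k_2}{4W^2}S(k_2+k_1),\\ b_{22}^\parallel=\frac{k_2^2S(2k_2)}{2W^2},\qquad b_{22}^\perp=\frac{k_2^2S_d(2k_2)}{4d^2},\qquad b_{11}=O(\omega^2).\end{gathered}\tag{5}$$

For $S_d=0$ these agree with the low-frequency rates obtained from elasticity theory in Ref. [4]. We write $\gamma=(f+b_{12})/2$.

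A real solution at frequency $\omega$ is described by its right-moving amplitudes $a=(a_1,a_2)\in\mathbb C^2$. The left-moving amplitudes are $\bar a$. For weak roughness they obey the two-channel diffusion equation of Dorokhov's type [7], in Stratonovich form

$$da=i\,dA\circ a+i\,dB\circ\bar a .\tag{6}$$

Here $A$ is Hermitian with zero diagonal and $B$ is symmetric. The entries $A_{12},B_{11},B_{12},B_{22}$ are independent circular complex Brownian motions, with $\langle|dA_{12}|^2\rangle=f\,dx$ and $\langle|dB_{jn}|^2\rangle=b_{jn}dx$.

For roughness built of independent, identically distributed bounded cells, Eq. (6) is the rigorous weak-roughness limit of Eq. (4), evanescent fields included [8]. It conserves $\Omega(a,a')=\operatorname{Im}a^\dagger a'$. Its law is invariant under phase rotations of either channel and under reversal of the wire.

Let $\Gamma$ be the total transmission coefficient of one pair. We prove two statements about Eq. (6).

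**(I)** For arbitrary rates,
$$\langle\Gamma\rangle\le3e^{-b_{12}L/64}.\tag{7}$$

**(II)** Let $\gamma L\to s>0$, $b_{11}L\to s'<\infty$ and $b_{22}L\to\infty$. Then $\Gamma$ converges in distribution to the variable $\Gamma_\infty\in(0,1]$ determined by
$$\big\langle P_\lambda(2/\Gamma_\infty-1)\big\rangle=e^{-s\Psi(\lambda)-s'(\lambda^2+1/4)},\qquad \Psi(\lambda)=\frac4\pi\lambda\coth\pi\lambda,\tag{8}$$
for all $\lambda\ge0$. Here $P_\lambda$ denotes the Legendre function $P_{-1/2+i\lambda}$.

Mehler's formula expands $\Gamma_\infty$ in the functions $P_\lambda(2/\Gamma_\infty-1)$ [9]. For $s'=0$ it gives

$$\langle\Gamma\rangle\to\mathcal T(s)=\int_0^\infty\frac{2\pi\lambda\sinh\pi\lambda}{\cosh^2\pi\lambda}\,e^{-s\Psi(\lambda)}\,d\lambda .\tag{9}$$

At large $s$ this decays as $s^{-3/2}e^{-4s/\pi^2}$, with an exponent about five times smaller than that of the golden-rule form $e^{-2s}$.

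The factor containing $s'$ in Eq. (8) is the classical single-channel result [10], which governs the scalar model. The function $\Psi$ is known from chains with Cauchy disorder: up to sign and normalization, it is Texier's generalized Lyapunov exponent [11] at the argument $-1+2i\lambda$. Random-phase mirrors and flat bands are known to generate such disorder [12]. In our problem, a localized bending state shifts the sound wave by an amount inversely proportional to its detuning, which suggests a Cauchy tail. The content of (II) is that this picture becomes exact for the coupled equations, with a strength fixed by $\gamma$ alone.

*Reduction to one open channel.* Let $r$ be the reflection matrix for incidence from the left and $t_j$ the columns of the transmission matrix. Put $\Gamma_j=|t_j|^2$, so that $\Gamma=\Gamma_1+\Gamma_2$.

Close channel 2 at $x=0$ by a mirror of phase $\theta$. A unit wave incident in channel 1 then leaves on the right with amplitudes
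$$\psi=t_1+t_2\,\frac{e^{i\theta}r_{21}}{1-e^{i\theta}r_{22}},\qquad \tau\equiv|\psi|^2 .$$
Averaged over $\theta$, the second term has zero mean and mean square $\Gamma_2|r_{21}|^2/(1-|r_{22}|^2)\le\Gamma_2$. Disorder averages do not depend on $\theta$, by phase invariance. Hence

$$\langle\Gamma_1\rangle\le\langle\tau\rangle,\qquad \big\langle(\sqrt\tau-\sqrt{\Gamma_1})^2\big\rangle\le\langle\Gamma_2\rangle.\tag{10}$$

Set $\theta=0$. From now on $a(x)$ is the standing wave allowed by the mirror, with $a(0)=(0,1)$, and $w=|a_1|^2/|a|^2$.

The reflection matrix $r'$ of the closed wire, seen from the right, is symmetric and obeys $r'r'^\dagger+\psi\psi^\dagger=1$. This implies $\psi^\dagger r'=e^{i\alpha}\sqrt{1-\tau}\,\psi^T$ for some phase $\alpha$. Since $r'\bar a=a$, it also implies $\psi^\dagger a=0$, and so $|\psi_2|^2=\tau w$.

Now append a slice of length $dx$. Its reflection matrix is $\varrho\simeq i\,d\bar B$, and $\tau$ becomes $\phi^\dagger(1-\varrho^\dagger\varrho)\phi$ with $\phi=(1-r'\varrho)^{-1}\psi$. By phase invariance, $\varrho$ has zero mean, and so do the terms containing $\varrho$ twice without conjugation. Expanding to second order gives
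$$d\tau=2\sqrt{1-\tau}\,\operatorname{Re}(e^{i\alpha}\psi^T\varrho\,\psi)-|\psi^T\varrho\,\psi|^2 .$$
Thus $\tau$ has drift $-\mu\tau^2$ and variance rate $2\mu\tau^2(1-\tau)$, where

$$\mu=b_{11}(1-w)^2+4b_{12}w(1-w)+b_{22}w^2 .\tag{11}$$

The equation for $w$ follows from Itô's formula, one noise at a time:

- $B_{jj}$ gives $\ln|a_j|^2$ the drift $b_{jj}$ and the variance rate $2b_{jj}$.
- $A_{12}$ conserves $|a|^2$. It gives $|a_1|^2$ the drift $f(|a_2|^2-|a_1|^2)$ and the variance rate $2f|a_1a_2|^2$.
- $B_{12}$ conserves $|a_1|^2-|a_2|^2$. It gives $|a_1|^2$ the drift $b_{12}|a|^2$ and the variance rate $2b_{12}|a_1a_2|^2$.

With $v=w(1-w)$, the drift and variance rate of $w$ are therefore

$$\begin{aligned}D&=f(1-2w)+b_{12}(1-2w)^3+2v\,[b_{11}(1-w)-b_{22}w],\\ V&=2v\,[f+b_{12}(1-2w)^2+(b_{11}+b_{22})v].\end{aligned}\tag{12}$$

Let $\mathcal L$ be the generator of the diffusion. Equations (11) and (12) give

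$$\mathcal L\sqrt\tau\le-\tfrac14\mu\sqrt\tau,\qquad\quad \mathcal LH=2\gamma+b_{11}\quad\text{for}\quad H=-\ln[\tau(1-w)]\ge0 .\tag{13}$$

To prove (I), put $K=\gamma/b_{12}\ge\frac12$. Equation (11) implies $\gamma v\le K\mu/4$. Using $(1-2w)^2=1-4v$, we find
$$V\le(K+2)\mu\le5K\mu,$$
$$\mathcal Lv=(1-2w)D-V\ge2\gamma(1-8v)-2\mu-V\ge2\gamma-13K\mu .$$
The variance rate of $v$ is at most $V$. For $\delta=1/(64K)$ it follows that
$$\mathcal Le^{-\delta v}\le(\mu/4-b_{12}/32)\,e^{-\delta v}.$$

Write $J=\frac14\int_0^L\mu\,dx$. The last inequality gives $\langle e^{-J}\rangle\le e^{\delta/4-b_{12}L/32}$, and Eq. (13) gives $\langle\sqrt\tau\,e^J\rangle\le1$. By the Schwarz inequality,
$$\langle\Gamma_1\rangle\le\langle\tau\rangle\le\langle\tau^{1/4}\rangle\le e^{\delta/8}e^{-b_{12}L/64}.$$
The same argument with the channels interchanged bounds $\langle\Gamma_2\rangle$. This proves Eq. (7).

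*Resonant scattering and the Cauchy limit.* To prove (II) we use the perturbed test function method [13], with a test function on which the large rate $b_{22}$ has exactly no effect. Measure lengths in units of $1/\gamma$ and put $b_{22}=2/\epsilon$. Then $\epsilon\to0$ while $L$ and $b_{11}$ stay bounded. Define
$$p=a_1/|a_2|=|p|e^{i\chi},\qquad X=|p|^2=\frac w{1-w},\qquad \varphi=\arg a_2 .$$

**Step 1: bounds on $p$.** Stop the process at the first point $x_R$ where $H=R$. Equation (13) gives

$$\operatorname{Prob}(x_R\le L)\le(2+b_{11})L/R .\tag{14}$$

Until $R$ is sent to infinity, the constants in our estimates may depend on $R$ and $\lambda$, but not on $\epsilon$.

For $x<x_R$, Eq. (12) shows that a function $G(X)$ satisfies $\mathcal LG=b_{22}X^2G''+O(|G'|+X|G''|)$. Take $G=\sqrt{X+\epsilon}$ and use $X^2\ge G^4/2-\epsilon^2$. Then $\mathcal LG\le-G/(4\epsilon)+O(\epsilon^{-1/2})$. Since $G=\sqrt\epsilon$ at $x=0$, we obtain, uniformly in $x$,

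$$\big\langle|p(x)|\,;\,x<x_R\big\rangle=O(\sqrt\epsilon).\tag{15}$$

The semicolon restricts the average to the event shown.

**Step 2: the test function.** Take the real solution that starts from $(Y,0)$, with $Y\in\mathbb C$. It stays $\Omega$-orthogonal to $a$. Add a real multiple of $a$ so that its second component at $x$ lies on the line $e^{i\vartheta}\mathbb R$, and call the first component $m_\vartheta Y$.

Conservation of $\Omega$ shows that $m_\vartheta\in SL(2,\mathbb R)$. It is the transfer matrix of sound when the bending channel is closed by mirrors at both ends.

Put $m=m_{\varphi+\pi/2}$. The corresponding solution has the components $\big(mY,\,-ie^{i\varphi}\operatorname{Im}(\bar p\,mY)\big)$. Adding multiples of $(p,e^{i\varphi})$ gives

$$m_\vartheta=N_\chi\big(-X\cot(\vartheta-\varphi)\big)\,m,\qquad N_\chi(\xi)Y=Y+\xi\,e^{i\chi}\operatorname{Im}(e^{-i\chi}Y).\tag{16}$$

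If we instead make the solution orthogonal to $a$, we obtain the transfer matrix $\tilde m$ of the single open channel. Its Frobenius norm satisfies $\frac12\|\tilde m\|^2=2/\tau-1$. Orthogonal projection of the vector above shows that

$$(1+X)^{-1}\le\|\tilde m\|^2/\|m\|^2\le1+X .\tag{17}$$

In particular, $(p,\varphi,m)$ stays in a compact set for $x<x_R$. There it obeys a diffusion equation with smooth coefficients.

Let $\Phi(m)=P_\lambda(\frac12\|m\|^2)$ be the spherical function of $SL(2,\mathbb R)$, and define

$$F=\frac1\pi\int_0^\pi\Phi(m_\vartheta)\,d\vartheta,\qquad |F|\le1 .$$

Split $\mathcal L=\mathcal L_{22}+\mathcal L_{11}+\mathcal L_{12}$, where the last part contains both $A_{12}$ and $B_{12}$.

A slice that scatters only within channel 2 has a transfer matrix $U$ that merely replaces $m_\vartheta$ by $m_{U^{-1}\vartheta}$. The law of $U$ is invariant under conjugation by rotations. If $\vartheta$ is uniform and independent of $U$, then $U^{-1}\vartheta$ is uniform too. Therefore

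$$\mathcal L_{22}F=0\quad\text{exactly}.\tag{18}$$

**Step 3: expansion at small $p$.** For uniform $\vartheta$, the cotangent in Eq. (16) has the Cauchy distribution. Hence
$$F=\Phi(m)+X\int_{-\infty}^\infty\frac{\Delta\,d\xi}{\pi(\xi^2+X^2)},\qquad \Delta=\tfrac12\sum_\pm\Phi\big(N_\chi(\pm\xi)m\big)-\Phi(m).$$

The function $\Phi$ is invariant under rotations from either side. It is also a matrix element of a unitary representation between smooth vectors [9]. So the derivatives of $\Delta$ in $\chi$ and $m$ are bounded uniformly in $\xi$. As $\Delta$ is even in $\xi$ and vanishes at $\xi=0$, it and these derivatives are $O(\min(\xi^2,1))$. Consequently

$$F=\Phi(m)+|p|^2g(\chi,m)+O(|p|^4),\qquad g=\int_{-\infty}^\infty\frac{\Delta\,d\xi}{\pi\xi^2}.\tag{19}$$

The remainder equals $-X^3\int\Delta\,d\xi/[\pi\xi^2(\xi^2+X^2)]$. It keeps its order under $|p|\partial_{|p|}$, $\partial_\chi$ and $\partial_m$.

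Thus $F$ has bounded second derivatives, continuous except at $p=0$. The diffusion of $p$ is nondegenerate at that point and spends zero length there. Itô's formula therefore applies to $F$, by smoothing.

The product formula for spherical functions [9] states that the average of $\Phi(N_\chi m)$ over $\chi$ is $\Phi(N_0)\Phi(m)$. Since $\|N_0(\xi)\|^2=2+\xi^2$, the angular average of $g$ is

$$\bar g=\Phi(m)\int_{-\infty}^\infty\frac{P_\lambda(1+\xi^2/2)-1}{\pi\xi^2}\,d\xi=-\tfrac12\Psi(\lambda)\,\Phi(m).\tag{20}$$

To evaluate the integral, we used $P_\lambda(1+2u)={}_2F_1(\frac12+i\lambda,\frac12-i\lambda;1;-u)$ and the Mellin transform
$$\int_0^\infty\frac{{}_2F_1-1}{u^{3/2}}\,du=\frac{\Gamma_E(-\frac12)\,|\Gamma_E(1+i\lambda)|^2}{\Gamma_E(\frac32)\,|\Gamma_E(\frac12+i\lambda)|^2}=-4\lambda\coth\pi\lambda .$$

The noise $B_{11}$ multiplies $p$ and $m$ from the left by the same matrix. On functions of $\varsigma=\frac12\|m\|^2$ it acts as $b_{11}\partial_\varsigma(\varsigma^2-1)\partial_\varsigma$, which is the process of Eq. (11) with $\mu=b_{11}$. So
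$$\mathcal L_{11}F=-b_{11}(\lambda^2+\tfrac14)\Phi+O(|p|^2).$$

At $p=0$ the conversion noise moves only $p$ to first order, by
$$dp=ie^{i\varphi}dA_{12}+ie^{-i\varphi}dB_{12},\qquad\langle|dp|^2\rangle=2\,dx .$$
Hence $\mathcal L_{12}$ equals $\frac12\nabla_p^2$, plus first-order terms, plus terms with coefficients $O(|p|)$.

The first-order terms contribute only $O(|p|)$. Indeed, $\nabla_pF=O(|p|)$, and $F$ does not depend on $\varphi$. The drift of $m$ at $p=0$ is left multiplication by a generator that commutes with phase rotations of channel 1. It is therefore itself a rotation, and it annihilates $\Phi$. Thus
$$\mathcal L_{12}F=2g+\tfrac12\partial_\chi^2g+O(|p|).$$

Collecting these results, with $\Lambda=\Psi(\lambda)+b_{11}(\lambda^2+\frac14)$, we have

$$(\mathcal L+\Lambda)F=\beta(\chi,m)+O(|p|),\qquad \beta=2(g-\bar g)+\tfrac12\partial_\chi^2g .\tag{21}$$

The function $\beta$ is continuous and has zero average over $\chi$.

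**Step 4: removal of $\beta$.** We show that

$$\int_0^Le^{\Lambda x}\big\langle\beta(x)\,;\,x<x_R\big\rangle\,dx\to0 .\tag{22}$$

Multiply $\beta$ by a cutoff in $m$ that equals 1 on the stopped region, so that $\beta$ is bounded everywhere. Rescale $x=\epsilon\tilde x$ and $p=\sqrt\epsilon\,\tilde p$. The coefficients of the rescaled diffusion converge locally uniformly as $\epsilon\to0$. In the limit $m$ is constant, because its coefficients either carry a power of $\epsilon$ or vanish at $p=0$. The limiting equation for $\tilde p$ is linear, with solution
$$\tilde p(\tilde x)=e^{-Q(\tilde x)}\Big[\tilde p(0)+\int_0^{\tilde x}e^{Q}\,dZ\Big].$$
Here $Q=\ln|a_2(\tilde x)/a_2(0)|$ is $\tilde x$ plus a standard Brownian motion, and $Z$ is an independent circular complex Brownian motion.

Given $Q$, the bracket is $\tilde p(0)$ plus a circular Gaussian variable, whose variance $2\int e^{2Q}d\tilde x$ tends to infinity. So $\chi$ becomes uniform as $\tilde x\to\infty$.

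It follows that the mean of $\beta(x+\epsilon\ell)$, conditioned on the process up to $x$, tends to zero when first $\epsilon\to0$ and then $\ell\to\infty$. The convergence is uniform for bounded $\tilde p(x)$ and $m(x)$. By Eq. (15), values $|\tilde p(x)|>R'$ with $x<x_R$ have probability $O(1/R')$. Finally, replacing $\beta(x)$ by $\beta(x+\epsilon\ell)$ changes the integral in Eq. (22) by only $O(\epsilon\ell)$. This proves Eq. (22).

**Step 5: conclusion.** Initially $F=1$. Itô's formula and Eqs. (15), (21) and (22) show that the mean of $e^{\Lambda x}F$ at $x=\min(L,x_R)$ tends to 1.

On the event $x_R>L$, Eqs. (17) and (19) give $F=P_\lambda(2/\tau-1)+O(|p|^2)$. The opposite event is controlled by Eq. (14). Letting $\epsilon\to0$ and then $R\to\infty$, we obtain
$$\big\langle P_\lambda(2/\tau-1)\big\rangle\to e^{-s\Psi(\lambda)-s'(\lambda^2+1/4)} .$$
Equation (14) also prevents any probability from escaping to $\tau=0$. By uniqueness of the Mehler–Fock transform [9], $\tau$ converges in distribution to $\Gamma_\infty$.

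It remains to remove the mirror. In the open wire, the solution $a$ has incoming amplitudes $a(0)$ on the left and $\bar a(L)$ on the right. Its outgoing amplitude on the left is $\bar a(0)$. The transmission matrix $t'$ from the right therefore satisfies $|t'\bar a(L)|\le2$. So the transmission $\Gamma_2'$ of a bending wave incident from the right obeys
$$\sqrt{\Gamma_2'}\le|p(L)|+2/|a_2(L)| .$$

Before $x_R$, the variable $\ln|a_2|^2$ has drift $2/\epsilon+O(1)$ and variance rate $O(1/\epsilon)$. Thus $|a_2(L)|\to\infty$ in probability on the event $x_R>L$. Equations (14) and (15) now give $\langle\Gamma_2'\rangle\to0$.

By reversal symmetry $\langle\Gamma_2\rangle\to0$, and Eq. (10) shows that $\Gamma-\tau\to0$ in probability. This completes the proof of (II).

*Thermal conductance.* The disorder-averaged conductance is given by the Landauer formula [1],

$$\varkappa=\frac{k_B}{2\pi}\int_0^\infty d\omega\,\mathcal B\Big(\frac{\hbar\omega}{k_BT}\Big)\big\langle\Gamma_\parallel+\Gamma_\perp\big\rangle,\qquad \mathcal B(u)=\frac{(u/2)^2}{\sinh^2(u/2)}\le1 .\tag{23}$$

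Fix a frequency $\omega_c\ll cd/W^2$, below which rod theory applies. However the higher frequencies are scattered, they carry no more than their ballistic conductance. For $k_BT\le\hbar\omega_c/\ln(L/l)$ this is $O[(l/L)\ln(L/l)]$, which is negligible compared with Eq. (1).

Suppose first that $S_d(0)>0$. For either pair, write $\omega=u\,\omega_j$, with $\omega_j$ taken from Eq. (2). At fixed $u$ and $L/l\to\infty$, Eq. (5) gives
$$\gamma L\to u^{3/2},\qquad b_{11}L=O\big[(l/L)^{1/3}\big],\qquad b_{22}L\propto(L/l)^{1/3}.$$
Hence (II) applies, and $\langle\Gamma_j\rangle\to\mathcal T(u^{3/2})$.

Throughout $\omega\le\omega_c$, statement (I) supplies the integrable bound $3\exp(-\text{const}\cdot u^{3/2})$. Dominated convergence then yields

$$\varkappa(T)=\frac{k_B}{2\pi}\sum_{j=\parallel,\perp}\omega_j\int_0^\infty du\,\mathcal B\Big(\frac{\hbar\omega_ju}{k_BT}\Big)\mathcal T(u^{3/2})+o(k_B\omega_\parallel),\tag{24}$$

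uniformly for $k_BT\le\hbar\omega_c/\ln(L/l)$. This describes the whole crossover from linear growth in $T$ to saturation.

In the interval $\hbar\omega_\parallel\ll k_BT\le\hbar\omega_c/\ln(L/l)$ we may set $\mathcal B=1$. Insert Eq. (9) and use
$$\int_0^\infty e^{-\Psi u^{3/2}}du=\Gamma_E(\tfrac53)\,\Psi^{-2/3}.$$
With $x=\pi\lambda$, this gives Eqs. (1) and (3). For $d/W\to0$,

$$\varkappa_{sat}\approx0.13\,k_B\,\frac cW\Big(\frac lL\Big)^{2/3}.\tag{25}$$

The exponential $e^{-2\gamma L}$ of Ref. [5] would give $2^{-2/3}\Gamma_E(\frac53)\approx0.57$ in place of $\mathcal C\approx1.02$. The form $e^{-\gamma L}$, which counts only backward conversion as in Ref. [4], would give $0.90$. Neither reproduces the function $\mathcal T$.

For perfectly flat faces, $S_d=0$, the in-plane term is unchanged. In the other pair $b_{22}^\perp$ vanishes, a cancellation noted in Ref. [4]. Solutions of Eq. (6) depend continuously on the rates. So $\langle\Gamma_\perp\rangle\to\mathcal T_0(u^{3/2})$, where $\mathcal T_0(s)$ is the mean transmission for $fL=b_{12}L=s$ and $b_{11}=b_{22}=0$.

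The coefficient of $\omega_\perp$ in Eq. (1) then becomes the pure number $\mathcal C_0=\int_0^\infty\mathcal T_0(u^{3/2})\,du$. It is positive, and finite by Eq. (7), but we have no closed form for it. The law $L^{-2/3}$ and Eq. (25) still hold.

The same argument treats fractal roughness, with $S$ and $S_d$ proportional to $|q|^\zeta$ at small $q$ and $\zeta>-1$. Here we take Eq. (6) as the model, since the theorem of Ref. [8] covers only independent cells. Now
$$\gamma\propto\omega^{(3+\zeta)/2},\qquad b_{22}/\gamma\propto\omega^{-1/2},\qquad b_{11}/\gamma\propto\omega^{(1+\zeta)/2},$$
so (I) and (II) apply again. Define $\omega_j$ by $\gamma(\omega_j)L=1$ and put $\alpha=2/(3+\zeta)$. Then

$$\varkappa_{sat}\simeq\frac{k_B(\omega_\parallel+\omega_\perp)}{2\pi}\,\Gamma_E(1+\alpha)\int_0^\infty\frac{2\pi\lambda\sinh\pi\lambda}{\cosh^2\pi\lambda}\,\frac{d\lambda}{\Psi(\lambda)^{\alpha}}\ \propto\ L^{-2/(3+\zeta)} .\tag{26}$$

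For every $\zeta>-1$, this falls faster than the scalar law $L^{-1/(2+\zeta)}$.

*In summary*, the plateau proposed in Ref. [2] survives in a wire with all four gapless branches, but its height is set by resonant scattering of sound on localized bending states. We have proved the exponent $2/3$ predicted in Ref. [5] and replaced the exponential ansatz by the exact transmission law, Eqs. (8) and (9). This fixes the amplitude of the plateau and the crossover to it, and extends the result to fractal edges. The localization length of the bending waves drops out of the answer.

The results concern harmonic wires with a mirror plane at $z=0$, in the weak-roughness limit. We have not proved that this limit can be interchanged with $L/l\to\infty$.

---

**References**

[1] L. G. C. Rego and G. Kirczenow, Phys. Rev. Lett. **81**, 232 (1998); K. Schwab, E. A. Henriksen, J. M. Worlock and M. L. Roukes, Nature **404**, 974 (2000).

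[2] A. Kambili, G. Fagas, V. I. Fal'ko and C. J. Lambert, Phys. Rev. B **60**, 15593 (1999); cond-mat/9905171.

[3] R. J. Rubin and W. L. Greer, J. Math. Phys. **12**, 1686 (1971); T. Verheggen, Commun. Math. Phys. **68**, 69 (1979).

[4] D. H. Santamore and M. C. Cross, Phys. Rev. Lett. **87**, 115502 (2001), Table I; Phys. Rev. B **66**, 144302 (2002). For a kinetic treatment of defect scattering in nanowires, see B. A. Glavin, cond-mat/0010332.

[5] A. L. Burin, arXiv:2504.02237 (2025). For chains with kinks, see I. V. Parshin, I. V. Rubtsov and A. L. Burin, arXiv:2604.25037 (2026).

[6] H.-Y. Xie, V. E. Kravtsov and M. Müller, Phys. Rev. B **86**, 014205 (2012).

[7] O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra and N. Kumar, Ann. Phys. **181**, 290 (1988). We do not assume that the channels are equivalent.

[8] C. Sadel and B. Virág, Commun. Math. Phys. **343**, 881 (2016); arXiv:1411.1040, Theorem 1.1. The theorem applies to products of $n$ independent, identically distributed matrices $T_0+\sigma V+O(\sigma^2)$, where $V$ is bounded and centred and $T_0$ has no Jordan block on the unit circle. Eliminate the expanding directions by a Schur complement and remove the free oscillation. As $\sigma\to0$ at fixed $n\sigma^2$, the oscillatory block converges in law to the solution of a linear stochastic equation. Its covariance and drift are averaged over the closed group generated by the unitary block of $T_0$.

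Here the factors are the $6\times6$ transfer matrices of the cells. The Schur complement expresses the decay of the evanescent bending field in the leads. For all but countably many $\omega$, the group consists of all phase rotations of the two channels. The averaging leaves Eq. (6) together with diagonal phase shifts, which a change of gauge removes. The limit passes under the frequency integral because $\Gamma\le2$.

[9] S. Helgason, *Groups and Geometric Analysis* (Academic Press, 1984); N. N. Lebedev, *Special Functions and Their Applications* (Dover, 1972). Mehler's formula reads $2/(1+\varsigma)=\int_0^\infty2\pi\lambda\sinh\pi\lambda\,\operatorname{sech}^2\pi\lambda\;P_\lambda(\varsigma)\,d\lambda$ for $\varsigma\ge1$.

[10] M. E. Gertsenshtein and V. B. Vasil'ev, Theory Probab. Appl. **4**, 391 (1959).

[11] C. Texier, arXiv:1910.01989; A. Comtet, C. Texier and Y. Tourigny, arXiv:2110.01522.

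[12] D. Roy and N. Kumar, arXiv:0705.2815; J. M. Luck, J. Phys. A **52**, 205301 (2019).

[13] J.-P. Fouque, J. Garnier, G. Papanicolaou and K. Sølna, *Wave Propagation and Time Reversal in Randomly Layered Media* (Springer, 2007).
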